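# Collapse or dispersal of viscous Lane–Emden stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Tice proved that, for $6/5<\gamma<4/3$, certain small perturbations of a viscous Lane–Emden star grow to a fixed small size. We follow the instability beyond that point. For every small radial perturbation with a non-negligible unstable component, the sign of one linear functional decides the outcome. With one sign the star collapses: its density exceeds every bound $N$, and first does so at time $\lambda^{-1}\log(1/\iota)+O_N(1)$, where $\iota$ is the size of the perturbation and $\lambda$ is the linear growth rate. With the other sign every global solution disperses. For positive bulk viscosity we find its exact asymptotic profile, and for large viscosity we prove that the solution is global. The collapse theorem holds for all nonzero constant viscosities, including zero bulk viscosity.

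## 1. Introduction

We study radial motions of a viscous self-gravitating gas in a ball $\Omega(t)=\{r<R(t)\}$:
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho\,(\partial_tu+uu'+m/r^2)=(\mu\operatorname{div}u-P)',\\
\dot R=u\quad\text{and}\quad \mu\operatorname{div}u-4\varepsilon u/r=P\quad\text{at }r=R .
\end{gathered}\tag{1.1}
$$
Here $'=\partial_r$, $\operatorname{div}u=u'+2u/r$, $m$ is the mass inside radius $r$, and $P=K\rho^\gamma$ with $6/5<\gamma\le4/3$. The shear and bulk viscosities satisfy
$$\varepsilon\ge0,\qquad\delta\ge0,\qquad \mu:=\delta+\tfrac43\varepsilon>0 .$$
This is the free boundary problem of [JT]. For $\gamma<4/3$ and each mass $M$ there is one Lane–Emden star $\bar\rho$. It is decreasing, has finite radius $\bar R$, and solves $\bar P'=-\bar\rho m/r^2$.

### 1.1 Previous results

Let $6/5<\gamma<4/3$.

* **Local instability.** For $\varepsilon,\delta>0$, Jang and Tice [JT] constructed perturbations of size $\iota$, aligned with the growing mode, that reach a fixed small size $\theta$ by time $\lambda^{-1}\log(\theta/\iota)$. They call the assumption $\delta>0$ critical for their analysis. Cheng, Lin and Wang [CLW] extended this to general pressure laws, again with $\varepsilon,\delta>0$, and showed that polytropes have exactly one unstable mode. For the inviscid problem see [J, LW].
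* **Expansion.** Cheng, Cheng and Lin [CCL] found an invariant set of expanding data next to $\bar\rho$ in the inviscid case. Building on this and on Kong and Li [KL], Cao [C] constructed global viscous weak solutions in that set and showed that strong solutions expand. The latter result is conditional on their global existence. Cao's boundary condition corresponds to $\varepsilon=0$ in (1.1).
* **Collapse.** Inviscid collapsing solutions far from equilibrium were constructed in [GHJ, GHJS]. Lin and Wu [LW, §1.2], writing on the inviscid problem in August 2026, report knowing no construction of collapse from data arbitrarily close to these stars. I know of none in the viscous case either.

### 1.2 Strong solutions

Fix a bounded reference density $\rho_0$, positive a.e. on $(0,R_0)$, of mass $M$. Put $dm=4\pi z^2\rho_0\,dz$. A *configuration* is an increasing bi-Lipschitz map $z\mapsto r(z)$ with $r(0)=0$. Its density is $\rho=\rho_0/J$, where $J=r^2r_z/z^2$.

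We regard functions of the label $z$ also as functions of $m$ or $r$. From now on $\partial_t$ is taken at fixed label. We write
$$dV=4\pi r^2dr,\qquad |\nabla\phi|^2=\phi'^2+2\phi^2/r^2,\qquad g=m/r^2,$$
and $\|\cdot\|_p$ is the norm of $L^p(\Omega,dV)$.

Let $H=L^2(dm)$, with inner product $(\cdot,\cdot)$. Define spaces $X$ and $Y$ by
$$\|\phi\|_X^2=\int_0^{R_0}(z^2\phi_z^2+2\phi^2)\,dz,\qquad \|\phi\|_Y=\|\phi_z\|_\infty+\|\phi/z\|_\infty .$$
Thus $X$ is the space of radial $H^1$ vector fields. It embeds densely and compactly in $H$. Set
$$
a_r(\phi,\chi)=\int\Big[\delta\operatorname{div}\phi\operatorname{div}\chi+\tfrac{4\varepsilon}3\big(\phi'-\tfrac\phi r\big)\big(\chi'-\tfrac\chi r\big)\Big]dV,\qquad
f_r(\phi)=\int P\operatorname{div}\phi\,dV-(g,\phi).
$$

A *strong solution* on $[0,T]$ is a path of configurations such that $v=r_t\in H^1(0,T;X)$, $\|v\|_Y\in L^2(0,T)$, and $w=v_t$ satisfies
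$$(w,\phi)+a_r(v,\phi)=f_r(\phi)\qquad\text{for all }\phi\in X.\tag{1.2}$$
By (2.7) below, this means that (1.1) holds almost everywhere, including the boundary condition.

Data $(r,v)$ with $v\in X$ are *admissible* if (1.2) holds for some $w\in H$. This is the usual compatibility condition. Section 3 shows that admissible data have a unique maximal strong solution on an interval $[0,T_{\max})$.

With $b=3(\gamma-1)$, define
$$U=\frac1{\gamma-1}\int P\,dV,\qquad W=\int\frac mr\,dm,\qquad E=\tfrac12\|v\|_H^2+U-W,$$
$$Q=f_r(r)=bU-W,\qquad D=a_r(v,v).$$
The first variation of $U-W$ is $-f_r$, so $\dot E=-D$. For $\gamma<4/3$, let $\bar U$ and $\bar E$ be the values at the Lane–Emden star of mass $M$. For $\gamma=4/3$, put $\bar E=0$.

### 1.3 New results

To describe perturbations, take $\rho_0=\bar\rho$. The equilibrium is then $r=z$, and we write $\bar a=a_z$. Lemma 6.1 provides the growth rate $\lambda>0$ and a positive growing mode $\psi$. When $\varepsilon,\delta>0$, this $\lambda$ is the rate of [JT]. For admissible data $(z+\xi_0,v_0)$ with initial acceleration $w_0$, put
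$$\iota=\|\xi_0\|_Y+\|v_0\|_X+\|w_0\|_H,\qquad \ell=(v_0+\lambda\xi_0,\psi)+\bar a(\xi_0,\psi).$$

**Theorem 1.** *Let $6/5<\gamma<4/3$ and $\eta>0$. There are $\iota_0,\theta,c>0$ such that the following holds whenever $0<\iota\le\iota_0$ and $|\ell|\ge\eta\iota$. The solution exists beyond $T_\iota=\lambda^{-1}\log(\theta/\iota)$, and $\|v(T_\iota)\|_H\ge c$. Moreover:*

**(a)** *If $\ell<0$, the density is unbounded on $[0,T_{\max})$. For every $N>\bar\rho(0)$, the first time $t_N<T_{\max}$ at which $\|\rho\|_\infty\ge N$ satisfies*
$$\Big|t_N-\frac1\lambda\log\frac1\iota\Big|\le C_N,$$
*with $C_N$ independent of the perturbation. Theorem 2 applies from time $T_\iota$.*

**(b)** *If $\ell>0$, Theorem 3 applies from time $T_\iota$.*

**(c)** *For each $A>0$ there is $\delta_0=\delta_0(A,M,K,\gamma)$ such that, if $\delta\ge\delta_0$ and $\varepsilon\le A\delta$, all solutions in (b) are global.*

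For example, the data $\xi_0=0$, $v_0=s\chi$, with $0\le\chi\in C_c^\infty(0,\bar R)$ and $\chi\ne0$, are admissible. They have $\iota\asymp|s|$ and $\ell=s(\chi,\psi)$. So an arbitrarily weak smooth inward push on any shell makes the star collapse.

Rescaling a star of central density $\rho_c$ to central density $1$ multiplies the viscosities by $\rho_c^{1/2-\gamma}$. Hence, for any fixed $\varepsilon\ge0$ and $\delta>0$, part (c) covers all stars of sufficiently small central density.

The next two theorems do not require closeness to equilibrium.

**Theorem 2 (collapse).** *Suppose $E(0)\le\bar E-q$ with $q>0$. If $\gamma<4/3$, suppose also $U(0)>\bar U$. There are $p=p(\gamma)>0$ and $C=C(q,M,K,\gamma,\varepsilon,\delta)$ such that:*

1. *Every time interval on which $W\le\Lambda$ has length at most $C(1+\Lambda)^p$.*
2. *For every $N>0$ there is $t<T_{\max}$ with $t\le C(1+N)^p$ and $\|\rho(t)\|_\infty>N$.*
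3. *If $T_{\max}=\infty$ and $\delta>0$, then $W(t)\to\infty$. Hence $\|\rho(t)\|_s\to\infty$ for every $s\ge6/5$.*

For $\gamma=4/3$ this applies to the density $(1+s)\bar\rho$ at rest, for every $s>0$.

**Theorem 3 (dispersal).** *Let $\gamma<4/3$, $E(0)<\bar E$ and $U(0)<\bar U$. Either the density becomes unbounded in finite time, or the solution is global. In the global case the following holds as $t\to\infty$.*

*If $\delta>0$, the star approaches a uniform ball:*
$$\int_{\Omega(t)}\Big|\rho-\Big(\frac{\delta}{\gamma Kt}\Big)^{1/\gamma}\Big|\,dV\to0,\qquad R(t)\sim\Big(\frac{3M}{4\pi}\Big)^{1/3}\Big(\frac{\gamma Kt}{\delta}\Big)^{1/(3\gamma)} .$$
*If $\delta=0$, then $\|r(t)\|_H\asymp t$.*

The main new statement is collapse from arbitrarily small perturbations, with the sharp time to reach every density. Also new are the removal of the hypothesis $\delta>0$ from [JT], the global strong expanding solutions near $\bar\rho$, and the limiting profile. The linear rate for $\delta=0$ is the familiar virial rate; compare [CCL, C].

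I do not decide whether $T_{\max}$ is finite in the collapsing case. Thus "collapse" means unbounded density in finite or infinite time. Global existence on the dispersing side is proved only for large viscosity, as in (c).

*Remark.* The rate stated in [C] for this range of $\gamma$ is $R\asymp t^{1/3}$, which disagrees with Theorem 3. That lower bound cannot hold for all time: $\big|\frac d{dt}|\Omega|^{1/2}\big|^2\le D/(4\delta)$ and $\int_0^\infty D\,dt<\infty$ force $|\Omega|=o(t)$. The qualitative expansion asserted in [C] agrees with Theorem 3.

*Sources of the methods.* The splitting of the set $\{E<\bar E\}$ is the potential-well method, used for stars in [CCL]. Proving blow-up or unbounded growth by a localized virial identity is familiar from dispersive equations [HR]. Section 3 uses Hoff's effective viscous flux [H] and is modelled on the density criterion of [SWZ]. Section 6 uses the variational growth rate of [JT] and the bootstrap scheme of [GS]. The key step is Lemma 4.2, where the virial weight follows a fixed mass shell, so that dissipation controls the kinetic term even when $\delta=0$.

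## 2. Basic estimates

### Radial inequalities

For $\phi\in X$, the function $(r\phi^2)'$ is integrable. Also $r\phi^2\to0$ at the origin, since $\phi\in L^2(dr)$. Moreover, $3\phi/r$ is the mean of $\operatorname{div}\phi$ over the ball of radius $r$. These facts and Hardy's inequality give
$$r\phi^2\le C\|\nabla\phi\|_2^2,\qquad \|\nabla\phi\|_p\le C_p\|\operatorname{div}\phi\|_p\quad(2\le p\le\infty),\tag{2.1}$$
with constants independent of $R$. Integration by parts gives
$$
\begin{aligned}
\int\operatorname{div}\phi\operatorname{div}\chi\,dV&=\int\Big(\phi'\chi'+\frac{2\phi\chi}{r^2}\Big)dV+8\pi R\,(\phi\chi)(R)\\
&=\int\Big(\phi'-\frac\phi r\Big)\Big(\chi'-\frac\chi r\Big)dV+12\pi R\,(\phi\chi)(R),\\
a_r(\phi,\chi)&=\mu\int\operatorname{div}\phi\operatorname{div}\chi\,dV-16\pi\varepsilon R\,(\phi\chi)(R).
\end{aligned}\tag{2.2}
$$
In particular $a_r(\phi,\phi)\ge\delta\|\nabla\phi\|_2^2$ and $a_r(\phi,\phi)\ge\mu\|r(\phi/r)'\|_2^2$. By Cauchy–Schwarz, the second bound yields
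$$\Big|\frac{\phi(s_1)}{s_1}-\frac{\phi(s_2)}{s_2}\Big|\le Cs^{-3/2}a_r(\phi,\phi)^{1/2}\qquad(s\le s_1,s_2\le R).\tag{2.3}$$

Suppose $A^{-1}\le R\le A$, and $r_z\le A$ on $\{m\ge M/2\}$. For small $d$ and labels $z>R_0-d$, we have $\phi(R)^2\le2\phi^2+C_Ad\|\nabla\phi\|_2^2$. Average over these labels with respect to $dm$, and then use (2.2). For every $\sigma>0$ we obtain
$$\phi(R)^2\le\sigma\|\nabla\phi\|_2^2+C_{A,\sigma}\|\phi\|_H^2,\qquad a_r(\phi,\phi)\ge\tfrac\mu2\|\nabla\phi\|_2^2-C_A\|\phi\|_H^2.\tag{2.4}$$

Hölder's inequality on the ball of radius $r$ gives
$$\frac1r\le C\min\big\{\|\rho\|_\infty^{1/3}m^{-1/3},\;U^{1/b}m^{-\gamma/b}\big\}.\tag{2.5}$$
Put $\kappa=2-\gamma/b=(5\gamma-6)/b>0$. Then
$$W\le CM^{5/3}\|\rho\|_\infty^{1/3},\qquad \int_0^{m_1}\frac mr\,dm\le C_0U^{1/b}m_1^\kappa.\tag{2.6}$$

### The effective flux

Suppose $(r,v,w)$ satisfies (1.2). Put
$$h=v(R)/R,\qquad G=\mu\operatorname{div}v-4\varepsilon h-P .$$
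By (2.2), equation (1.2) says that $\int G\operatorname{div}\phi\,dV=-(w+g,\phi)$ for all $\phi\in X$. Hence
$$G'=\rho(w+g),\qquad G(R)=0.\tag{2.7}$$
For a solution we have $\partial_t\log J=\operatorname{div}v$, and therefore
$$
\begin{gathered}
\mu\,\partial_t\log J=P+4\varepsilon h+G,\\
G=-\partial_t\int_m^M\frac{v}{4\pi r^2}\,dm-\int_m^M\Big(\frac{v^2}{2\pi r^3}+\frac{m}{4\pi r^4}\Big)dm.
\end{gathered}\tag{2.8}
$$

For uniformly bi-Lipschitz configurations, splitting the integral at $r=d$ gives
$$\int\rho|w|\,dr\le C\big(d^{1/2}\|w\|_X+d^{-1/2}\|w\|_H\big).$$
Optimize in $d$ and use (2.1) and (2.7). This shows that (1.2) implies
$$\|v\|_Y\le C\big(1+\|v\|_X+\|w\|_H^{1/2}\|w\|_X^{1/2}\big).\tag{2.9}$$

### Dependence on the configuration

In the variable $z$, the forms $a_r$ and $f_r$ are integrals against $z^2dz$ of expressions that are bilinear, respectively linear, in the pairs $(\phi_z,\phi/z)$. Their coefficients are bounded functions of $z$ times smooth functions of $(r_z,r/z)\in(0,\infty)^2$. For uniformly bi-Lipschitz $r,\tilde r$ it follows that
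$$
\begin{gathered}
\|f_r-f_{\tilde r}\|_{X'}\le C\|r-\tilde r\|_X,\\
\|(a_r-a_{\tilde r})(\phi,\cdot)\|_{X'}\le C\min\{\|r-\tilde r\|_X\|\phi\|_Y,\ \|r-\tilde r\|_Y\|\phi\|_X\}.
\end{gathered}\tag{2.10}
$$
Along a path, the time derivatives $\dot a,\dot f$ of the forms have norm at most $C\|r_t\|_Y$.

Differentiating (1.2) therefore gives $w_t+a_r(w,\cdot)=\dot f-\dot a(v,\cdot)$ in $L^2(0,T;X')$. In particular $w\in C([0,T];H)$, so a strong solution is admissible at every time.

For $\phi$ fixed in the labels,
$$\partial_t\phi'=-v'\phi',\qquad \partial_t(\phi/r)=-(v/r)(\phi/r).$$
Also $\partial_t\,dV=\operatorname{div}v\,dV$ and $\partial_tP=-\gamma P\operatorname{div}v$. Testing the differentiated equation with $w$ gives, with $C=C(\gamma)$,
$$\frac12\frac d{dt}\|w\|_H^2+a_r(w,w)\le C\int\Big[\mu|\nabla v|^2+\Big(P+\frac{\rho m}r\Big)|\nabla v|\Big]|\nabla w|\,dV.\tag{2.11}$$

## 3. Local existence and continuation

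**Proposition 3.1.** *Admissible data have a unique local strong solution. For fixed $\rho_0$ and parameters, its existence time is bounded below in terms of the initial bi-Lipschitz constant, $\|v_0\|_X$ and $\|w_0\|_H$.*

*Proof.* Let $\mathcal B$ be the closed subset of $L^2(0,T;X)$ defined by $\int_0^T\|\tilde v\|_Y^2dt\le1$. For $\tilde v\in\mathcal B$, put $r(t)=r|_{t=0}+\int_0^t\tilde v$. For small $T$ these configurations are uniformly bi-Lipschitz, so (2.4) holds uniformly.

Lions' theorem for bounded measurable forms satisfying a Gårding inequality [LM, Ch. 3] therefore applies. It gives, for $F\in L^2X'$, a unique solution $w\in L^2X\cap H^1X'$ of $w_t+a_r(w,\cdot)=F$, $w(0)=w_0$, with
$$\|w\|_{L^\infty H}+\|w\|_{L^2X}\le C(\|w_0\|_H+\|F\|_{L^2X'}).$$

Take $F=\dot f-\dot a(v,\cdot)$, where $v=v_0+\int_0^tw$. The part of $F$ depending on $w$ has norm at most $C\sqrt T\|w\|_{L^2X}$. So for small $T$ this problem has a unique solution, and $\|w\|_{L^\infty H}+\|w\|_{L^2X}\le C$.

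Integrating in time and using admissibility shows that $(r,v,w)$ satisfies (1.2). By (2.9), $\int_0^T\|v\|_Y^2dt\le C\sqrt T\le1$. Thus $\tilde v\mapsto v$ maps $\mathcal B$ into itself.

For two inputs, subtract the equations (1.2). The energy estimate and (2.10) give
$$\|v_1-v_2\|_{L^2X}\le C\big\|1+\|v_2\|_Y\big\|_{L^2(0,T)}\|r_1-r_2\|_{L^\infty X}\le C\sqrt T\|\tilde v_1-\tilde v_2\|_{L^2X}.$$
The map is a contraction for small $T$. The velocity of any strong solution lies in $\mathcal B$ for short times, which gives uniqueness. ∎

**Proposition 3.2.** *If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\|\rho(t)\|_\infty=\infty$.*

*Proof.* Suppose $T_{\max}<\infty$ and $\rho\le N$. All constants below are uniform on $[0,T_{\max})$. By (2.5), the quantities $g$, $\rho m/r$ and $W$ are bounded. The energy identity then bounds $\|v\|_H$ and $\int D\,dt$.

*Step 1: the outer half of the mass.* On $\{m\ge M/2\}$ we have $r\ge c$. Averaging (2.3) over this set gives $|h|\le C(1+\sqrt D)$, so $\log R$ is bounded. Integrating (2.8) in time bounds $\log J$, and hence $r_z$, on this set. Thus (2.4) holds uniformly.

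*Step 2: a fourth moment.* Put $Z=\int v^2|\nabla v|^2dV$. Test (1.2) with $v^3$. By (2.2) and $P\le C\sqrt\rho$,
$$\frac14\frac d{dt}\int v^4dm+\mu Z\le Cv(R)^4+C\|v\|_HZ^{1/2}+C\int|v|^3dm.$$
Apply the first inequality of (2.4) to $v^2$ to absorb the boundary term. Gronwall's inequality gives $\int_0^{T_{\max}}Z\,dt<\infty$. By (2.1) applied to $v^2$, we also have $rv^4\le CZ$. In particular $h^4\le CZ$.

*Step 3: the acceleration.* Since $G(R)=0$,
$$\|G\|_4^4=-3\mu\int G^2vG'\,dV-\int G^3(4\varepsilon h+P)\,dV.$$
Hence $\|G\|_4^4\le C(\|vG'\|_2^2+h^4+1)$. Use (2.1), (2.7) and $v^2\le CZ^{1/2}/r$ to obtain
$$\|\nabla v\|_4^4\le C\Big(1+Z+\int v^2w^2dm\Big)\le C\big(1+Z+Z^{1/2}\|w\|_H\|\nabla w\|_2\big).$$
Insert this in (2.11), and apply (2.4) and Young's inequality:
$$\frac d{dt}\|w\|_H^2+c\|\nabla w\|_2^2\le C(1+Z)(1+\|w\|_H^2).$$
So $\|w\|_H$ and $\int\|\nabla w\|_2^2dt$ are bounded.

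*Step 4: continuation.* By (2.1) and (2.7),
$$\|\nabla v\|_\infty\le C(1+|h|+\|\nabla w\|_2),$$
which is integrable in time. Since $\partial_t\log r_z=v'$, the configurations remain uniformly bi-Lipschitz. Then $\|v\|_X\le\|v_0\|_X+\int\|w\|_Xdt$ is bounded. Proposition 3.1 extends the solution beyond $T_{\max}$, a contradiction. ∎

## 4. Collapse

The following variational characterization is known in equivalent forms; see [CCL]. We include a proof.

**Lemma 4.1.** *Let $\gamma<4/3$. Then $\bar E=(1-b)\bar U$, and every density of mass $M$ satisfies*
$$W\le b\bar U\,(U/\bar U)^{1/b}.\tag{4.1}$$

*Proof.* We have $W=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$. The ratio $W/(M^\kappa U^{1/b})$ is invariant under $\rho\mapsto A\rho(B\,\cdot)$. It is bounded on radial densities by (2.6).

By Riesz rearrangement and scaling, choose a maximizing sequence of radially decreasing densities with $\|\rho\|_1=\|\rho\|_\gamma=1$. These are dominated by $C\min(r^{-3},r^{-3/\gamma})$, which lies in $L^{6/5}$. By Helly's theorem and dominated convergence, a subsequence converges in $L^{6/5}$. The Hardy–Littlewood–Sobolev inequality gives convergence of $W$. Fatou's lemma then shows that the limit is a maximizer.

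Its Euler–Lagrange equation is
$$\rho^{\gamma-1}=c_1(\Psi-c_2)_+,\qquad \Psi=|x|^{-1}*\rho,\qquad c_1,c_2>0.$$
A bound $\rho\le Cr^{-k}$ with $2<k<3$ therefore implies the same bound with $k$ replaced by $(k-2)/(\gamma-1)$. The starting exponent $3/\gamma$ lies below the repelling fixed point $2/(2-\gamma)$ of this map. After finitely many steps $k\le2$, and it follows that $\Psi$ and $\rho$ are bounded.

Thus $\Psi-c_2$ is a regular radial solution of the Lane–Emden equation. By ODE uniqueness, $\rho=A\bar\rho(B\,\cdot)$, so $\bar\rho$ is a maximizer. Finally, $Q=0$ at equilibrium, so there $W=b\bar U$. ∎

By (4.1), $U=\bar U$ implies $E\ge\bar E$. So once $E<\bar E$, the sign of $U-\bar U$ never changes. Under the hypotheses of Theorem 2 we therefore have, at all times,
$$Q=E-\tfrac12\|v\|_H^2-(1-b)U\le-q.\tag{4.2}$$
This also holds for $\gamma=4/3$, where $b=1$.

**Lemma 4.2.** *Let $\Lambda\ge1$. If $Q\le-q$ and $\|v\|_H^2+U+W\le\Lambda$ on $[t_0,t_1]$, then $t_1-t_0\le C\Lambda^p$, with $C$ and $p$ depending on the quantities listed in Theorem 2.*

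*Proof.* The exponents $p_i$ below depend only on $\gamma$.

*Choice of a shell.* Define $m_1$ by $C_0\Lambda^{1/b}m_1^\kappa=q/4$. Since $W\ge q$, (2.6) shows that $m_1<M$. Let $r_1(t)$ be the radius enclosing mass $m_1$. From (2.5) and
$$q\le W\le \frac q4+\frac{M^2}{2r_1}$$
we get
$$c\Lambda^{-p_1}\le r_1(t)\le M^2/q.\tag{4.3}$$

*The test function.* Let $0<\sigma<1/2$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[\sigma,1/\sigma]$ and supported in $[\sigma/2,2/\sigma]$. Put
$$\Phi(x)=\frac3{x^2}\int_0^xy^2\chi(y)\,dy,\qquad\phi=\Phi(r/r_1).$$
Then $\operatorname{div}\phi=3\chi(r/r_1)/r_1$. Moreover
$$0\le\Phi\le2/\sigma,\qquad|x\Phi'(x)|\le10/\sigma,\qquad \Phi(x)\ge(1-\sigma^3)x\quad\text{on }[1,1/\sigma].$$
Consequently
$$r_1f_r(\phi)\le bU-(1-\sigma^3)\int_{r_1\le r\le r_1/\sigma}\frac mr\,dm\le Q+\sigma^3\Lambda+\frac q4+\frac{\sigma M^2}{2r_1}.$$
Choose $\sigma=c\Lambda^{-p_2}$ so that the right side is at most $-q/2$. By (4.3), $f_r(\phi)\le-q^2/(2M^2)$.

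*The error terms.* With $x=r/r_1$,
$$\phi_t=x\Phi'(x)\Big(\frac vr-\frac{v(r_1)}{r_1}\Big).$$
This vanishes for $r<\sigma r_1/2$. So (2.3) gives $|\phi_t|\le C\Lambda^{p_3}\sqrt D$. Also
$$a_r(\phi,\phi)\le\mu\|\operatorname{div}\phi\|_2^2\le Cr_1\sigma^{-3}.$$
Therefore
$$
\begin{aligned}
\frac d{dt}(v,\phi)&=f_r(\phi)-a_r(v,\phi)+(v,\phi_t)\\
&\le-\frac{q^2}{2M^2}+C\Lambda^{p_4}\sqrt D\le-\frac{q^2}{4M^2}+C\Lambda^{2p_4}D.
\end{aligned}
$$
Integrate in time. Since $|(v,\phi)|\le C\sqrt\Lambda/\sigma$ and $\int_{t_0}^{t_1}D\,dt\le2\Lambda$, the lemma follows. ∎

**Proof of Theorem 2.** We have $\frac12\|v\|_H^2+U\le\bar E+W$. So part 1 follows from (4.2) and Lemma 4.2.

For part 2, suppose $\rho\le N$ on $[0,t_1]\cap[0,T_{\max})$. Proposition 3.2 gives $t_1<T_{\max}$. Part 1 and (2.6) then give $t_1\le C(1+N)^p$. Enlarging $C$ proves part 2.

For part 3, suppose $W(t_n)\le\Lambda$ along a sequence $t_n\to\infty$. Then $E\ge-\Lambda$ at all times, so $\int_0^\infty D\,dt<\infty$. Put $A=\bar E+2\Lambda+2$, and fix $m_1\in(0,M)$ with $C_0A^{1/b}m_1^\kappa\le1$.

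At time $t_n$ we have $U<A$, so $r\ge c$ on $\{m\ge m_1\}$, uniformly in $n$. Since $\delta>0$, (2.1) gives $|\partial_tr^{3/2}|\le C\sqrt D$. Hence, for any fixed $\tau$ and all large $n$,
$$r(t)\ge r(t_n)/2\qquad\text{for }m\ge m_1,\quad t\in[t_n,t_n+\tau].$$
On this time interval, $U\le A$ implies $W\le1+2\Lambda$ by (2.6). This in turn implies $U\le A-1$. By continuity, $W\le1+2\Lambda$ on the whole interval. For large $\tau$ this contradicts part 1.

The statement about $\|\rho\|_s$ follows from $W\le C\|\rho\|_{6/5}^2$ and interpolation with the fixed mass. ∎

## 5. Dispersal

### Proof of Theorem 3

By Proposition 3.2 we may assume $T_{\max}=\infty$. By (4.1) and $E\le E(0)<\bar E$, the ratio $U/\bar U$ stays below a constant smaller than $1$. Hence, for some $\vartheta<1$,
$$W\le\vartheta bU,\qquad U-W\ge(1-b)U.\tag{5.1}$$
Thus $\|v\|_H$ is bounded, and $R\ge c$ by (2.5). Put $I=(v,r)$. Testing (1.2) with $r$ gives
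$$\dot I+3\delta\frac d{dt}|\Omega|=\|v\|_H^2+Q.\tag{5.2}$$

Suppose first that $\delta=0$, and put $S=\|r\|_H$. By (5.2), Cauchy–Schwarz, (5.1) and (2.5),
$$\ddot S\ge Q/S\ge cU/S\ge cS^{-1-b}.$$
So $S$ is convex and unbounded. Also $|\dot S|\le\|v\|_H\le C$. Hence $S\asymp t$.

From now on let $\delta>0$.

*Step 1: rates.* Put $\alpha=1/(3\gamma t)$ and $\beta=(\gamma-1)/\gamma$, so that $b\alpha=\beta/t$. Define
$$\mathcal F=E-\alpha I+3\delta\alpha|\Omega|,$$
$$\tilde D=a_r(v-\alpha r,v-\alpha r)=D-6\delta\alpha\frac d{dt}|\Omega|+9\delta\alpha^2|\Omega|.$$
Using $\dot E=-D$, (5.2) and $\dot\alpha=-3\gamma\alpha^2$, we find
$$\dot{\mathcal F}+\frac\beta t\mathcal F=-\tilde D-\Big(1-\frac b2\Big)\alpha\|v\|_H^2+(1-b)\alpha W+3\alpha^2I.$$
Since $R\ge c$, we have $3\alpha|I|\le\frac14\|v\|_H^2+C\alpha^2|\Omega|$. For large $t$ it follows that $\mathcal F\ge U-W+\delta\alpha|\Omega|$, and
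$$\dot{\mathcal F}+\frac\beta t\mathcal F+\tilde D+\frac\alpha4\|v\|_H^2\le(1-b)\alpha W+Ct^{-2}\mathcal F.\tag{5.3}$$

By (5.1), $(1-b)W\le\vartheta b\mathcal F$. So (5.3) first gives $\mathcal F\le Ct^{-(1-\vartheta)\beta}$. Since $b<1$, (4.1) then gives $W\le C\mathcal F^{1/b}\le Ct^{-c}\mathcal F$. A second use of (5.3) shows that $t^\beta\mathcal F$ is bounded, and that
$$U\le Ct^{-\beta},\qquad|\Omega|\asymp t^{1/\gamma},\qquad\int_1^\infty\big(t^\beta\tilde D+t^{-1/\gamma}\|v\|_H^2\big)dt<\infty.\tag{5.4}$$
The lower bound on $|\Omega|$ comes from (2.5).

*Step 2: slow variation.* Put $y(t,m)=t^{-1/\gamma}/\rho$. By (5.4),
$$\int y\,dm\asymp1,\qquad \int y^{1-\gamma}dm\le C.$$
Since $y_t=y\,(\operatorname{div}v-3\alpha)$, Cauchy–Schwarz gives $\|y_t\|_{L^1(dm)}\le Ct^{-1/2}(t^\beta\tilde D)^{1/2}$. Therefore
$$\sup_{s\le t\le2s}\|y(t)-y(s)\|_{L^1(dm)}\to0\qquad(s\to\infty).\tag{5.5}$$
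In particular $R(t)/R(s)=(t/s)^{1/(3\gamma)}(1+o(1))$, uniformly for $t\in[s,2s]$.

*Step 3: the limit.* Fix a small $\sigma>0$ and let $A_s=\{m:\int_0^my(s)\ge\sigma\}$. By (5.5), $r\ge c_\sigma t^{1/(3\gamma)}$ on $[s,2s]\times A_s$ for large $s$. On this set, (2.8) and (5.4) give
$$\Big|\int_s^tG\,dt'\Big|\le C_\sigma\Big(s^{-2/(3\gamma)}+\int_s^{2s}t'^{-1/\gamma}\|v\|_H^2dt'+s^{1-4/(3\gamma)}\Big)\to0.$$

The first equation of (2.8) is linear in $\rho^{-\gamma}$:
$$\partial_t\rho^{-\gamma}=\frac\gamma\mu\big(K+(4\varepsilon h+G)\rho^{-\gamma}\big).$$
Its homogeneous solution, normalized at time $s$, is $(t/s)^{1-\delta/\mu}(1+o(1))$ uniformly on the same set. Solving from $s$ to $2s$ gives
$$y(2s)=(1+o(1))\,\Theta(y(s))\quad\text{uniformly on }A_s,$$
where
$$\Theta(x)=\big(\omega x^\gamma+(1-\omega)y_*^\gamma\big)^{1/\gamma},\qquad\omega=2^{-\delta/\mu},\qquad y_*=(\gamma K/\delta)^{1/\gamma}.$$
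The map $\Theta$ fixes $y_*$ and has Lipschitz constant $\omega^{1/\gamma}<1$. With (5.5), this gives
$$(1-\omega^{1/\gamma})\|y(s)-y_*\|_{L^1(A_s)}\to0.$$

On the complement of $A_s$ we have $\int y(s)\,dm\le\sigma$. By Hölder's inequality and $\int y^{1-\gamma}dm\le C$, this complement has measure at most $C\sigma^\beta$. Letting $\sigma\to0$ gives $y\to y_*$ in $L^1(dm)$.

The integral in the theorem equals $\int|1-y/y_*|\,dm$, and $|\Omega|=t^{1/\gamma}\int y\,dm$. Both assertions follow. ∎

### Global existence for large viscosity

**Proposition 5.1.** *For $A\ge1$ there is $\delta_0(A,M,K,\gamma)$ with the following property. Suppose*
$$\delta\ge\delta_0,\qquad\varepsilon\le A\delta,\qquad\|\rho(0)\|_\infty\le A,\qquad\|w(0)\|_H\le A,$$
*and $U\le A$ on $[0,T_{\max})$. Then $T_{\max}=\infty$.*

*Proof.* Work on an initial time interval on which $\rho\le N$, where $N>2A$ is chosen below. All constants are independent of $\delta$, $\varepsilon$, $R$ and time.

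By (2.5), the quantities $g$, $\rho m/r$, $\int r^{-1}dm$ and $\int r^{-5/2}dm$ are at most $C_N$. So (2.1) gives
$$\|w\|_H+\int\rho|w|\,dr\le C_N\|\nabla w\|_2.\tag{5.6}$$
Split $\int\rho g\,dr=\int m(4\pi r^4)^{-1}dm$ at $m=N^{1-\gamma}$. Use the first bound of (2.5) below this point and the second above it. With (2.7) we get
$$\|G\|_\infty\le C_1N^{2-2\gamma/3}+C_N\|\nabla w\|_2,\tag{5.7}$$
where $C_1$ is independent of $N$. Since $\gamma>6/5$, we have $2-2\gamma/3<\gamma$. Also $\mu/\delta\le3A$. Fix $N$ so that
$$K(N/2)^\gamma\ge3AC_1N^{2-2\gamma/3}+2.$$

Write $\langle\cdot\rangle$ for the mean over $\Omega$. Since $3h=\langle\operatorname{div}v\rangle$, the definition of $G$ gives
$$\delta\|\operatorname{div}v\|_p\le\|G+P\|_p,\qquad3\delta h=\langle G+P\rangle\ge-\|G\|_\infty.\tag{5.8}$$
Cauchy–Schwarz in (2.7) gives
$$|G|\le C_N(1+\|w\|_H)\min(r^{-1/2},r^{-2}).$$
Hence $\delta\|\nabla v\|_p\le C_N(1+\|w\|_H)$ for $p=2,4$. Now (2.11) yields
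$$\frac d{dt}\|w\|_H^2+\delta\|\nabla w\|_2^2\le C_N\delta^{-3}(1+\|w\|_H)^4.$$
For large $\delta$, this and (5.6) prevent $\|w\|_H$ from reaching $2A$. Consequently
$$\int_{t_1}^{t_2}\|\nabla w\|_2^2dt\le C_N\delta^{-1}(1+t_2-t_1).$$

Consider a particle during a time interval on which its density is at least $N/2$. By (2.8), (5.7) and (5.8),
$$\mu\,\partial_t\log\rho\le-P+\frac\mu\delta\|G\|_\infty\le-1+C_N\|\nabla w\|_2^2.$$
For large $\delta$, the increase of $\log\rho$ over such an interval is at most $C_N\delta^{-2}\le\log(3/2)$. Thus $\rho\le3N/4$. By continuity, $\rho\le N$ on all of $[0,T_{\max})$, and Proposition 3.2 applies. ∎

## 6. Leaving the equilibrium

In this section $\gamma<4/3$ and $\rho_0=\bar\rho$. Put $\bar g=m/z^2$. The equilibrium equation gives $f_z=0$. It also shows that the second variation of $U-W$ at $r=z$ is
$$L(\phi,\chi)=\gamma\int\bar P\operatorname{div}\phi\operatorname{div}\chi\,dV-4\int\frac m{z^3}\phi\chi\,dm,$$
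where the integrals and divergences refer to the equilibrium. In particular
$$L(z,z)=-(4-3\gamma)(\bar g,z)<0.$$

**Lemma 6.1.** *There is a unique $\lambda>0$ for which*
$$B=\lambda^2(\cdot,\cdot)+\lambda\bar a+L$$
*is nonnegative on $X$ and has nontrivial kernel. The kernel is spanned by a function $\psi$ that is positive on $(0,\bar R)$, and $\bar a(\psi,\psi)>0$.*

*Proof.* For $s>0$, let
$$\nu(s)=s^2+\min_{\|\phi\|_H=1}(s\bar a+L)(\phi,\phi).$$
The minimum is attained, by (2.4) and compactness. As a function of $s$, the minimum is concave, nondecreasing and bounded below. Testing with $z$ shows that $\nu(s)<0$ for small $s$. So $\nu$ has exactly one zero $\lambda$.

Every element of the kernel of $B$ solves
$$\big((\lambda\mu+\gamma\bar P)\operatorname{div}\psi\big)'=\bar\rho\,(\lambda^2-4m/z^3)\psi\quad\text{on }(0,\bar R).$$
If $\psi\ne0$ is in the kernel, so is $|\psi|$. By ODE uniqueness, $\psi$ has no interior zero. Hence the kernel is one-dimensional.

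If $\bar a(\psi,\psi)=0$, then $\psi$ is a multiple of $z$ by (2.3). The ODE would then give $\lambda^2=(4-3\gamma)m/z^3$. This is false because $\bar\rho$ is not constant. ∎

The form $\mathcal A=\bar a+2\lambda(\cdot,\cdot)$ is coercive on $X$, by (2.4) and $\bar a\ge0$. We normalize $\mathcal A(\psi,\psi)=1$ and write $\phi^\perp=\phi-\mathcal A(\phi,\psi)\psi$. By (2.4) and compactness,
$$B(\phi,\phi)\ge c\|\phi^\perp\|_X^2.\tag{6.1}$$

**Lemma 6.2.** *Write $r=z+\xi$ and $d(t)=\iota e^{\lambda t}$. There are $\theta_0,c,C>0$ such that the solution exists as long as $d(t)\le\theta_0$, and on that interval*
$$\|\xi\|_Y+\|v\|_X\le Cd,$$
$$\|\xi-\ell e^{\lambda t}\psi\|_X+\|v-\lambda\ell e^{\lambda t}\psi\|_H\le Cd\,(e^{-ct}+d).\tag{6.2}$$

*Proof.* Assume $\|\xi\|_Y+\|v\|_X\le Ad$ on an initial time interval on which $d\le\theta_0$. Here $A\ge2$, and $\theta_0$ is chosen so that $A^2\theta_0$ is small. The constants in Steps 1–3 are independent of $A$.

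*Step 1: comparison with the linear problem.* By Taylor's formula and (2.10), the function $\zeta=e^{-\lambda t}\xi$ satisfies
$$(\zeta_{tt},\phi)+\mathcal A(\zeta_t,\phi)+B(\zeta,\phi)=n(\phi),$$
where
$$\|n\|_{X'}\le Ce^{-\lambda t}\|\xi\|_Y(\|\xi\|_X+\|v\|_X)\le CA^2\iota d.$$
For a small fixed $\sigma>0$, put
$$F=\|\zeta_t\|_H^2+B(\zeta,\zeta)+\sigma\big[2(\zeta_t,\zeta^\perp)+\mathcal A(\zeta^\perp,\zeta^\perp)\big].$$
By (6.1), $F\asymp\|\zeta_t\|_H^2+\|\zeta^\perp\|_X^2$. Testing with $\zeta_t+\sigma\zeta^\perp$ gives
$$\tfrac12\dot F=-\mathcal A(\zeta_t,\zeta_t)-\sigma B(\zeta,\zeta)+\sigma(\zeta_t,\zeta_t^\perp)+n(\zeta_t+\sigma\zeta^\perp).$$
Hence $\dot F+c(F+\|\zeta_t\|_X^2)\le C\|n\|_{X'}^2$.

The quantity $(\zeta_t,\psi)+\mathcal A(\zeta,\psi)$ equals $\ell$ at $t=0$, and its derivative is $n(\psi)$. Together these facts give
$$\|\zeta-\ell\psi\|_X+\|\zeta_t\|_H\le C\iota(e^{-ct}+A^2d),\qquad\int_0^t\|\zeta_t\|_X^2\le C\iota^2.\tag{6.3}$$
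Since $|\ell|\le C\iota$, it follows that $\|\xi\|_X\le Cd$ and $\int_0^t\|v\|_X^2\le Cd^2$.

*Step 2: the acceleration.* By (2.9), the right side of (2.11) is at most
$$C(1+\|v\|_Y)\|v\|_X\|w\|_X\le C\|v\|_X\|w\|_X+CA\theta_0\|w\|_X^2.$$
Testing (1.2) with $w$ and using $f_z=0$ gives $\|w\|_H^2\le C(\|\xi\|_X+\|v\|_X)\|w\|_X$. With (2.4) we obtain
$$\frac d{dt}\|w\|_H^2+c\|w\|_X^2\le C(\|\xi\|_X^2+\|v\|_X^2).$$
So $\int_0^t\|w\|_X^2\le Cd^2$. Apply Cauchy–Schwarz on unit time intervals and sum the resulting geometric series. This gives $\int_0^t\|w\|_X\le Cd$, and therefore $\|v\|_X\le Cd$.

*Step 3: the deformation.* Write (2.8) as
$$\mu\,\partial_t\log J=\bar P(J^{-\gamma}-1)+4\varepsilon h+(G+\bar P).$$
The first term on the right has the opposite sign to $\log J$. By (2.7),
$$G+\bar P=-\int_m^M\Big[\frac{w}{4\pi r^2}+\frac m{4\pi}(r^{-4}-z^{-4})\Big]dm.$$
So $|G+\bar P|\le C\int(|w|+|\xi|)\,dz$. Hence
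$$\|\log J\|_\infty\le C\iota+C\int_0^t(\|w\|_X+\|v\|_X+\|\xi\|_X)\le Cd.$$
The identities $r^3=3\int_0^zs^2J\,ds$ and $r_z=Jz^2/r^2$ now give $\|\xi\|_Y\le Cd$.

*Conclusion.* We have shown that $\|\xi\|_Y+\|v\|_X\le C_2d$, with $C_2\ge1$ independent of $A$. Taking $A=2C_2$ closes the bootstrap. The density stays bounded, so the solution exists while $d\le\theta_0$, by Proposition 3.2. Finally, (6.3) gives (6.2). ∎

**Proof of Theorem 1.** Put $\hat\ell=\ell/\iota$, so that $\eta\le|\hat\ell|\le C$. Given $\theta\le\theta_0$, take $\iota_0<\theta$ so small that $e^{-cT_\iota}\le\theta$ for $\iota\le\iota_0$. At time $T_\iota$, Lemma 6.2 gives
$$\|\xi\|_Y\le C\theta,\qquad\|\xi-\theta\hat\ell\psi\|_X+\|v-\lambda\theta\hat\ell\psi\|_H\le C\theta^2.$$
Taylor's formula and $B(\psi,\psi)=0$ then give
$$
\begin{aligned}
E-\bar E&=\tfrac12\|v\|_H^2+\tfrac12L(\xi,\xi)+O(\theta^3)=-\tfrac12\lambda\theta^2\hat\ell^2\,\bar a(\psi,\psi)+O(\theta^3),\\
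U-\bar U&=-\theta\hat\ell\,(\bar g,\psi)+O(\theta^2).
\end{aligned}
$$
Both $\bar a(\psi,\psi)$ and $(\bar g,\psi)$ are positive. Fix $\theta$ small in terms of $\eta$. Then, at time $T_\iota$:

* $\|v\|_H\ge c$;
* $E\le\bar E-q$, with $q>0$ independent of the perturbation;
* $U-\bar U$ has the sign of $-\ell$.

If $\ell<0$, Theorem 2 applies from time $T_\iota$. It gives $t_N\le T_\iota+C(1+N)^p$. For the lower bound, either $t_N\ge T_\iota$, or Lemma 6.2 gives
$$N\le\bar\rho(0)\exp(C\iota e^{\lambda t_N}).$$
In both cases $t_N\ge\lambda^{-1}\log(1/\iota)-C_N$. This proves (a).

If $\ell>0$, the hypotheses of Theorem 3 hold at time $T_\iota$. This proves (b).

In the latter case, for small $\theta$ we have $\|\rho(0)\|_\infty\le2\bar\rho(0)$, $\|w_0\|_H\le1$, and $U\le2\bar U$ on $[0,T_\iota]$. After time $T_\iota$ we have $U<\bar U$. Proposition 5.1 therefore proves (c). ∎
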